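\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\MO{\textsc{Max}}
\def\OPT{\textsc{Opt}}

\title{A Short Proof of the Hitting Set Theorem\\ for Infinite Range Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbassioni proved that all but a $\delta$-fraction of the ranges of an infinite range space of bounded VC-dimension can be hit by $O(s_\cF(z^*))$ points, found with a number of oracle calls logarithmic in $1/\delta$. Here $z^*$ is the fractional optimum and $s_\cF(r)$ is the size of a $(1/r)$-net. We derive this theorem from one two-sided estimate of the total weight in a multiplicative weights algorithm. The proof takes half a page, cites no other result, and uses neither the integral optimum nor the shatter function. Running the same algorithm on its own output also constructs the net. Thus the bound $O(dz^*\log(2z^*))$ for VC-dimension $d$ follows deterministically, with the Sauer--Shelah lemma as the only outside ingredient.
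\end{abstract}

\section{Introduction}

A \emph{hitting set} of a range space $\cF=(Q,\cR)$ is a set of points of $Q$ that meets every range in $\cR$. In a finite space, the greedy algorithm comes within a factor $1+\ln|\cR|$ of the fractional optimum $z^*$ \cite{L75}. One can do better when there are small nets, as there are in bounded VC-dimension \cite{HW87,KPW92}. Br\"onnimann and Goodrich \cite{BG95} exploit them by reweighting the points. Even, Rawitz and Shahar \cite{ERS05} instead take a single net with respect to a fractional solution.

Elbassioni \cite{E16} carried the second method over to infinite spaces, at the price of missing a $\delta$-fraction of the ranges. His algorithm, modelled on that of Garg and K\"onemann \cite{GK98}, keeps multiplicative weights on the ranges and retires a range once it has been hit $T$ times. The analysis has four parts:
\begin{enumerate}
\item[(i)] the total weight of the surviving ranges is shown to decay;
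\item[(ii)] a second system of weights, compared with the integral optimum, bounds the number of iterations;
\item[(iii)] a pigeonhole argument over the traces of the ranges bounds the value of the solution, provided that $T$ is large in terms of the number of iterations;
\item[(iv)] since that number depends on $T$, an implicit inequality for $T$ is solved.
\end{enumerate}
Deterministic rounding is then supplied by the net constructions of Matou\v{s}ek and his coauthors (see \cite{BCM99,CM96}). The proof given here keeps only part (i):
\begin{itemize}
\item No range is retired, and $T$ is an explicit function of the two error parameters.
\item The test that keeps the algorithm running is itself a lower bound on the total weight. Together with (i), it bounds both the number of iterations and the value of the solution. This one line replaces (ii)--(iv).
\item When a net has to be constructed, the same algorithm does it. No sampling theorem, discrepancy bound or derandomization is needed.
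\end{itemize}

\paragraph{Informal main theorem.}
Suppose that $\cF$ has VC-dimension $d$ and that we can find an approximately deepest point for any weighting of the ranges. Then $O(z^*\log(2/\delta))$ such queries suffice to compute $O(dz^*\log(2z^*))$ points that hit all but a $\delta$-fraction of $\cR$.

\paragraph{Related work.}
The individual ideas are classical; the contribution is the short route through them. Apart from the exact factor, our update rule is Young's rule for fractional set cover \cite{Y95}. He bounds the total weight from below by the weight of one constraint, which is useless when single ranges have measure zero. We use Markov's inequality instead, as Schapire, Freund, Bartlett and Lee \cite{SFBL98} do in their margin bound for boosting. The stopping test is taken from \cite{E16}, and the rounding from \cite{ERS05}. The plan of Section~\ref{sec:net}, to shrink a point set repeatedly and recount its traces each time, comes from \cite{MWW93,CM96}; see also \cite{CsM22}.

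Elbassioni returned to the problem in \cite{E23}. The abstract of that paper already reports a reduction to $O(z^*\log\frac1\delta)$ points and does not mention VC-dimension, so we claim no priority for these improvements of the statement. Its full text was not available to us, and the comparison of proofs above is with \cite{E16}.

\medskip
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Sections~\ref{sec:alg} and~\ref{sec:analysis} contain the whole proof of the main theorem. That theorem assumes a net finder, as in \cite{E16}; Section~\ref{sec:net} removes the need for one in bounded VC-dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\cR[q]:=\{R\in\cR: q\in R\}$. For a finite multiset $P$ of points, $|P|$ and $|P\cap R|$ count multiplicities. The \emph{traces} on $P$ are the intersections of the ranges with the underlying set of $P$. They form the family $\cR|_P$.

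\subsection{The fractional problem and assumptions}
A measure $\nu$ on $Q$ is \emph{feasible} if $\nu(R)\ge1$ for every $R\in\cR$, and $z^*$ is the infimum of $\nu(Q)$ over feasible measures. The counting measure of a hitting set is feasible, so $z^*$ is at most the minimum size $\OPT$ of a hitting set. We assume the following.
\begin{itemize}
\item[(H1)] $z^*<\infty$.
\item[(H2)] A finite nonzero measure $w_0$ on $\cR$ is given. We scale it so that $w_0(\cR)=1$.
\item[(H3)] Given a finite measure $w$ on $\cR$ and an accuracy $\omega$, an oracle $\MO(\cF,w,\omega)$ returns a point $p\in Q$ with
\[
w(\cR[p])\ge(1-\omega)\sup_{q\in Q}w(\cR[q]).
\]
A randomized oracle may fail with a probability that the caller prescribes.
\end{itemize}
These follow from assumptions (A2), (A3) and (A4) of \cite{E16}, respectively. Since $\cR\neq\emptyset$, we have $z^*\ge1$.

We also adopt two conventions implicit in \cite{E16}. First, the algorithm can evaluate its stopping test, which asks for the $w_0$-measure of the ranges hit fewer than $T$ times. Second, the relation $q\in R$ is jointly measurable, so that integrals over $Q$ and $\cR$ can be interchanged. (If $z^*$ is defined by finitely supported measures, it is enough that each $\cR[q]$ be measurable.)

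\subsection{Nets and VC-dimension}
Let $\mu$ be a finitely supported measure on $Q$ and let $r\ge1$. A \emph{$(1/r)$-net} is a set of points that meets every range $R$ with $\mu(R)\ge\mu(Q)/r$. A \emph{net finder} returns one of size at most $s_\cF(r)$, where $s_\cF$ is nondecreasing.

The \emph{VC-dimension} of $\cF$ is the largest size of a finite set $P$ with $\cR|_P=2^P$. A \emph{subsystem oracle} lists $\cR|_P$ for a given finite $P$. These two notions and the next lemma are needed only for Corollary~\ref{cor} and Section~\ref{sec:net}.

\begin{lemma}[Sauer--Shelah \cite{Sa72,Sh72}]\label{sauer}
Let $N\ge d\ge1$ be integers. A range space of VC-dimension at most $d$ has at most $\sum_{i=0}^d\binom Ni\le(eN/d)^d$ traces on any set of at most $N$ points.
\end{lemma}

\section{Solving the fractional problem -- Main result}\label{sec:main}

For $\eps,\delta\in(0,1)$ and $\omega\in[0,1)$, put
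\[
\alpha:=\frac{(1+\eps)^2}{1-\omega},\qquad T:=\left\lceil\frac1{\eps^2}\ln\frac1\delta\right\rceil .
\]

\begin{theorem}\label{frac}
Under (H1)--(H3), there is an algorithm that makes $K\le\alpha z^*T$ calls to $\MO(\cF,\cdot,\omega)$ and returns a measure $\mu$, supported on at most $K$ points, such that
\[
\mu(Q)\le\alpha z^*\qquad\text{and}\qquad w_0(\{R:\mu(R)\ge1\})>1-\delta .
\]
The algorithm is deterministic if the oracle is. With a randomized oracle, the conclusions hold with probability at least $1-\sigma$, for any prescribed $\sigma\in(0,1)$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{main}
In the setting of Theorem~\ref{frac}, the same oracle calls and one call to a net finder produce a set of at most $s_\cF(\alpha z^*)$ points that hits a family of ranges of $w_0$-measure greater than $1-\delta$.
\end{theorem}

These are the two theorems of \cite[Section~3]{E16}, with better parameters. The ratio there is $\frac{1+5\eps}{1-\omega}$, which exceeds $\alpha$. The number of calls there is
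\[
O\Big(\frac{\gamma}{\eps^3(1-\omega)}\log\frac\gamma\eps\cdot\OPT\cdot\log\frac{\OPT}{\eps\delta(1-\omega)}\Big),
\quad\text{against}\quad
O\Big(\frac{z^*}{\eps^2(1-\omega)}\log\frac2\delta\Big)\ \text{here},
\]
where $\gamma\ge1$ is the exponent in an assumed polynomial bound on the number of traces.

One point of reading needs care. The size in the Main Theorem of \cite{E16} is printed as $s_\cF(z^*)$. The proof there gives $s_\cF(\frac{1+5\eps}{1-\omega}z^*)$, and the abstract says $O(s_\cF(z^*))$. Theorem~\ref{main} implies the first of these bounds. It implies the second for fixed $\eps,\omega$ under the usual condition $s_\cF(2r)=O(s_\cF(r))$. Appendix~\ref{app} shows that the printed bound, with no constant at all, cannot be obtained from the oracles.

\begin{corollary}\label{cor}
Let $\cF$ satisfy (H1)--(H3) and have VC-dimension at most a given $d\ge1$. Then $O(dz^*\log(2z^*))$ points that hit all but a $\delta$-fraction of $\cR$ can be found with $K=O(z^*\log(2/\delta))$ calls to $\MO(\cF,\cdot,\frac12)$, $K+1$ stopping tests, and one call to a subsystem oracle. The remaining work is deterministic, and polynomial in $K$ and the number of traces returned, which is at most $(K+1)^d$.
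\end{corollary}

\section{The algorithm}\label{sec:alg}

Each time a range is hit, its weight is divided by $1+\eps$. That is, if $P_t=\{p_1,\dots,p_t\}$ is the multiset of the first $t$ points chosen, then $w_t$ is the measure on $\cR$ given by
\[
dw_t(R)=(1+\eps)^{-|P_t\cap R|}\,dw_0(R).
\]

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $t\gets0$ and $P_0\gets\emptyset$.
\item While $w_0(\{R:|P_t\cap R|<T\})\ge\delta$:\\
\hspace*{2em}set $p_{t+1}\gets\MO(\cF,w_t,\omega)$ and $t\gets t+1$.
\item Return the measure $\mu(A):=|P_t\cap A|/T$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm needs no estimate of $z^*$ or $\OPT$. As in \cite{E16}, the density passed to the oracle depends only on the number of times a range has been hit.

\section{Analysis}\label{sec:analysis}

\subsection{Bounding the potential}

\begin{lemma}\label{pot}
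If Algorithm~1 makes at least $t\ge1$ oracle calls, and the first $t$ are answered correctly, then
\begin{equation}\label{sandwich}
\exp\big(-\eps(1+\eps)T\big)\ \le\ w_t(\cR)\ \le\ \exp\Big(-\frac{\eps}{1+\eps}\cdot\frac{1-\omega}{z^*}\cdot t\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Lower bound.} The $t$-th call was made because the ranges with $|P_{t-1}\cap R|<T$ have $w_0$-measure at least $\delta$. These ranges satisfy $|P_t\cap R|\le T$, so
\[
w_t(\cR)\ge\delta(1+\eps)^{-T}\ge e^{-\eps^2T}e^{-\eps T}.
\]

\emph{Upper bound.} For every finite measure $w$ on $\cR$ and every finite feasible $\nu$,
\[
w(\cR)\le\int_\cR\nu(R)\,dw(R)=\int_Q w(\cR[q])\,d\nu(q)\le\nu(Q)\sup_{q\in Q}w(\cR[q]).
\]
Taking the infimum over $\nu$ gives $\sup_q w(\cR[q])\ge w(\cR)/z^*$. So the ranges containing the oracle's point carry at least a fraction $(1-\omega)/z^*$ of the current weight, and they lose a fraction $\eps/(1+\eps)$ of what they carry. Each iteration therefore multiplies the total weight by at most $1-\frac{\eps}{1+\eps}\cdot\frac{1-\omega}{z^*}$. Now use $w_0(\cR)=1$ and $1-x\le e^{-x}$.
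\end{proof}

\subsection{Bounding the number of iterations, and rounding}

\begin{proof}[Proof of Theorem~\ref{frac}]
Comparing the exponents in \eqref{sandwich} gives $t\le\alpha z^*T$. Hence the algorithm stops after $K\le\alpha z^*T$ calls, and $\mu(Q)=K/T\le\alpha z^*$. By the stopping test, the ranges with $\mu(R)<1$ have measure less than $\delta$.

If the oracle is randomized, allow the $t$-th call to fail with probability $\sigma/(t(t+1))$. These numbers sum to $\sigma$. So with probability at least $1-\sigma$ no call fails, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r:=\alpha z^*$. Some range has $\mu(R)\ge1$, so $1\le\mu(Q)\le r$. A $(1/\mu(Q))$-net for $\mu$ meets every range with $\mu(R)\ge1$, and the net finder returns one of size at most $s_\cF(\mu(Q))\le s_\cF(r)$.
\end{proof}

\section{Implementation of the net finder}\label{sec:net}

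Let $\cS$ be a nonempty family of subsets of a finite set. Call a nonempty multiset $P$ \emph{$r$-dense} if $|P\cap S|\ge|P|/r$ for all $S\in\cS$. In that case the finite range space $(P,\cS|_P)$ has fractional optimum at most $r$: give each element of $P$ mass $r/|P|$. Algorithm~1 can therefore replace a large dense multiset by a smaller one that is almost as dense.

\begin{lemma}\label{net}
Let $\cS$ have VC-dimension at most $d$, where $d\ge1$. Given $r\ge1$ and an $r$-dense multiset $P$ of size $K$, a hitting set of $\cS$ of size $O(dr\log(2r))$ can be computed deterministically in time polynomial in $K$ and $|\cS|$.
\end{lemma}

\begin{proof}
We maintain a multiset $P$ and a number $\eps\in\{2^{-6},2^{-7},\dots\}$ such that
\begin{equation}\label{inv}
|P|\le d/\eps^4\qquad\text{and}\qquad P\text{ is }(e^{2\eps}r)\text{-dense}.
\end{equation}
Start with the given $P$ and the largest such $\eps$ for which $K\le d/\eps^4$. By Lemma~\ref{sauer} and the inequality $x\le e^{x-1}$, the number $m$ of traces of $\cS$ on $P$ satisfies
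\begin{equation}\label{traces}
m\le(e/\eps^4)^d\le e^{4d/\eps}.
\end{equation}

\emph{Shrinking.} As long as $\eps\le1/(128r)$, run Algorithm~1 on $(P,\cS|_P)$ with this $\eps$, the uniform measure $w_0$, and $\delta=e^{-4d/\eps}$, so that $T=4d/\eps^3$. Implement the oracle with $\omega=0$ by trying every point of $P$. By \eqref{traces} each trace has measure at least $\delta$, so the run ends exactly when every trace has been hit at least $T$ times. By Theorem~\ref{frac}, the multiset $P'$ of chosen points satisfies
\[
|P'|\le(1+\eps)^2e^{2\eps}rT\le e^{4\eps}rT .
\]
Thus $P'$ is $(e^{4\eps}r)$-dense, and $|P'|\le2rT=8rd/\eps^3\le d/(2\eps)^4$. Replace $(P,\eps)$ by $(P',2\eps)$; this preserves \eqref{inv}.

\emph{Finishing.} Once $\eps>1/(128r)$, inequality \eqref{traces} gives $\ln m\le d(1+4\ln(128r))$. Moreover $P$ is $2r$-dense. By averaging, for any subfamily of the traces, some point of $P$ lies in at least a fraction $1/(2r)$ of its members. Repeatedly pick a point that lies in the most traces not yet hit. After $j$ picks at most $me^{-j/(2r)}$ traces remain, so $\lfloor2r\ln m\rfloor+1=O(dr\log(2r))$ points hit all of $\cS$.

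\emph{Running time.} If any shrinking takes place, the initial $\eps$ is at most $2^{-7}$, and its maximality gives $d/(2\eps)^4<K$. So there are $O(\log K)$ runs, each with fewer than $K$ iterations. All weights are rationals of polynomial bit length.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Run Algorithm~1 with $\eps=\omega=\frac12$. It chooses a multiset $P$ of size $K\le\frac92z^*T$, where $T=\lceil4\ln(1/\delta)\rceil$. List $\cR|_P$, and let $\cS$ consist of the traces $S$ with $|P\cap S|\ge T$. This family has VC-dimension at most $d$, and $P$ is $(K/T)$-dense for it. Lemma~\ref{net} gives $O(dz^*\log(2z^*))$ points that hit every range with $|P\cap R|\ge T$. The other ranges have measure less than $\delta$.
\end{proof}

\appendix
\section{Why the bound $s_\cF(z^*)$ needs a constant}\label{app}

Fix $\omega\in(0,1)$, an integer $m\ge1/\omega$, and $\delta<1/m$. Let $Q=(0,1)\cup\{1,\dots,m\}$. For a hidden $x\in(0,1)$, take the $m$ equally weighted ranges
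\[
R_i=\{x\}\cup(\{1,\dots,m\}\setminus\{i\}),\qquad i=1,\dots,m,
\]
which the algorithm refers to by their indices. The VC-dimension is $1$, and $z^*=\OPT=1$. A net finder may return any support point of $\mu$ when $r=1$, and $\{1,2\}$ when $r>1$. Hence $s_\cF(z^*)=1$, and the only acceptable output of that size is $\{x\}$.

The oracle $\MO$ may always return the index $i$ of a lightest range, since the point $i$ hits at least a fraction $1-1/m\ge1-\omega$ of the weight. With these choices, no oracle answer or stopping test depends on $x$ unless the query contains $x$. Follow a deterministic algorithm, answering as though no point it names were $x$. It names only countably many points, including its output. Choose $x$ to be none of them. Then all the answers are valid, and the algorithm does not output $\{x\}$.

\end{document}
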